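\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

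\begin{document}

\title[Self-repellent fractional Brownian motion in higher dimensions]
{The radius of self-repellent fractional\\ Brownian motion in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_T$ be the radius of gyration of a fractional Brownian motion in $\R^d$,
run for time $T$ and penalized by the squared occupation times of unit balls.
For Hurst parameter $H>1/2$ and every $d$, we prove that
$R_T/T^{2(1+H)/3}$ converges to a positive constant, and we identify the limit
shape of the path. For $H<1/2$ and $d\ge2$, we prove that, up to a logarithmic
factor,
\[
  T^{1/d}\lesssim R_T\lesssim T^{\overline\nu},\qquad
  \overline\nu=\max\Big\{\frac{2(1+H)}{d+2},\ H+\frac1{d+1}\Big\}.
\]
Thus the conjectured Flory exponent is an upper bound when $H\le1/(d+1)$. Both
results hold for every strength of the repulsion. For $2/d<H<1/2$ and weak
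repulsion, we prove that the exponent of $R_T$ equals $H$.
\end{abstract}

\maketitle

\section{Introduction}

A polymer in a good solvent is commonly modeled by a random path that pays a
price for meeting itself. The \textit{Edwards model}~\cite{edwards} does this for
Brownian motion, and the \textit{self-avoiding walk} is its best known lattice
relative; see~\cite{madras-slade}. Such paths are ballistic in dimension
one~\cite{bolthausen,greven-hollander}. On the lattice they are diffusive in
dimensions five and higher, by the \textit{lace
expansion}~\cite{brydges-spencer,hara-slade}; see~\cite{dmps} for a recent
alternative approach to high dimensions.

The Edwards model for \textit{fractional Brownian motion} (fBm) was constructed
in~\cite{grothaus} for $dH\le1$. We work with the version of Chen, Kuzgun,
Mueller and Xia~\cite{ckmx}, which is defined for all $d\ge1$ and $H\in(0,1)$.
Let $B^H$ be an fBm in $\R^d$, so that its coordinates are independent centered
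Gaussian processes with covariance $\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$. Write
$\mathbf B_r(y)$ for the open ball with center $y$ and radius $r$. For
$\beta>0$, put
\[
  L_T(y)\coloneqq\int_0^T\mathbf 1_{\mathbf B_1(y)}(B^H_t)\,\ud t,\qquad
  \mathcal E_T\coloneqq\exp\Big(-\beta\int_{\R^d}L_T(y)^2\,\ud y\Big).
\]
The \textit{self-repellent fBm} is $B^H$ under the measure
\[
  \Q_T(A)\coloneqq Z_T^{-1}\,\E[\mathbf 1_A\mathcal E_T],\qquad
  Z_T\coloneqq\E[\mathcal E_T],
\]
and its \textit{radius of gyration} is
\[
  R_T\coloneqq\Big[\frac1T\int_0^T\big|B^H_t-\overline B^H_T\big|^2\ud t\Big]^{1/2},
  \qquad \overline B^H_T\coloneqq\frac1T\int_0^TB^H_t\,\ud t .
\]

One expects that $R_T=T^{\nu+o(1)}$ for some exponent $\nu$. A Flory argument
led Bornales, Oliveira and Streit~\cite{bornales} to the value
\begin{equation}\label{E:flory}
  \nu_F=\frac{2(1+H)}{d+2}
\end{equation}
in the range $dH\le2$, $\nu_F\le1$; see also~\cite{bock}. This conjecture is
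restated for the present model in~\cite{ckmx}, and is proved there for $d=1$.
For $d\ge2$, the best bounds that we know of are those
of~\cite[Theorem~1.2]{ckmx}. When $dH>1$, they say that with high probability
\begin{equation}\label{E:old}
\begin{aligned}
  T^{\frac{2(1+H)}{3d}}&\lesssim R_T\lesssim T^{\frac{2(1+H)}3}&&\text{if }H\ge1/2,\\
  T^{1/d}&\lesssim R_T\lesssim T^{H+1/2}&&\text{if }H<1/2.
\end{aligned}
\end{equation}
When $H<1/2$ and $dH\le1$, both bounds of~\cite{ckmx} are weaker than those in
the second line. We improve this theorem for every $d\ge2$ and every
$H\neq1/2$.

Our first result settles the case $H>1/2$. Let $\cH$ be the Cameron--Martin
space of $B^H$ on $[0,1]$. Define
\[
  \cJ(f)\coloneqq\frac12\|f\|_{\cH}^2+\int_0^1\frac{\ud t}{|f'(t)|}\quad\text{for }f\in\cH,
\]
and $\cJ(f)\coloneqq\infty$ for all other continuous $f$. By Lemma~\ref{L:var},
the minimizers of $\cJ$ are the functions $f_H\mathbf u$, where $\mathbf u$ is a
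unit vector and $f_H$ is a strictly increasing function that depends only on
$H$. Let $\cJ_*\coloneqq\min\cJ$, and set
\begin{gather*}
  \gamma_H\coloneqq\Big[\int_0^1f_H^2-\Big(\int_0^1f_H\Big)^2\Big]^{1/2},\qquad
  \kappa_d\coloneqq\frac{8\pi^{(d-1)/2}}{(d+1)\Gamma((d+1)/2)},\\
  r_T\coloneqq(\kappa_d\beta)^{1/3}\,T^{\frac{2(1+H)}3},\qquad
  a_T\coloneqq(\kappa_d\beta)^{2/3}\,T^{\frac{2(2-H)}3}.
\end{gather*}

\begin{theorem}[$H>1/2$]\label{T:smooth}
Let $d\ge1$, $H\in(1/2,1)$ and $\beta>0$. Then $a_T^{-1}\log Z_T\to-\cJ_*$ as
$T\to\infty$. For every $\epsilon>0$ there is $c>0$ such that, for all large $T$,
\begin{equation}\label{E:shape}
  \Q_T\Big(\min_{|\mathbf u|=1}\ \max_{0\le t\le1}
  \big|r_T^{-1}B^H_{tT}-f_H(t)\mathbf u\big|<\epsilon\Big)\ge1-e^{-ca_T}.
\end{equation}
In particular, $\Q_T\left(|R_T/r_T-\gamma_H|<\epsilon\right)\ge1-e^{-ca_T}$.
\end{theorem}

Hence $\nu=2(1+H)/3$ in every dimension, and \eqref{E:flory} is false for this
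model whenever $d\ge2$ and $H>1/2$. The limit constant and the limit shape are
new also for $d=1$.

For $H<1/2$ and $d\ge2$, define
\begin{equation}\label{E:theta}
  h\coloneqq\min\Big\{H,\frac1{d+1}\Big\},\qquad
  \theta\coloneqq\frac{4-2dh}{d+2}\in(0,1),
\end{equation}
and
\[
  \overline\nu\coloneqq H+\frac\theta2=\max\Big\{\nu_F,\ H+\frac1{d+1}\Big\}.
\]

\begin{theorem}[$H<1/2$]\label{T:rough}
Let $d\ge2$, $H\in(0,1/2)$ and $\beta>0$. There are $c,C>0$ such that, for all
large $T$,
\[
  \Q_T\left(c\,T^{1/d}\le R_T\le C\,T^{\overline\nu}(\log T)^{5/2}\right)
  \ge1-2\exp(-T^\theta).
\]
\end{theorem}

The upper bound gains a power of $T$ over~\cite{ckmx} throughout this range. For
$H\le1/(d+1)$ it proves the inequality $\nu\le\nu_F$ in the conjecture. The lower
bound is new for $dH\le1$. The two bounds do not match, but above the critical
dimension $2/H$ we can close the gap when the repulsion is weak.

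\begin{theorem}[$2/d<H<1/2$]\label{T:high}
Let $H<1/2$ and $dH>2$. There is $\beta_0=\beta_0(d,H)>0$ with the following
property. For $0<\beta\le\beta_0$ there is $C>0$ such that, for all large $T$ and
all $\eta>0$,
\[
  \Q_T\left(\eta\,T^H\le R_T\le C\,T^H(\log T)^{5/2}\right)\ge1-C\eta^d-T^{-1}.
\]
In particular, $\nu=H$.
\end{theorem}

The theorems follow from four lemmas. The first two serve to compare the weight
of an event with a lower bound on $Z_T$, which is the scheme
of~\cite{mueller-neuman,ckmx}.

\begin{lemma}\label{L:Z}
\textup{(1)} If $H>1/2$, then $\liminf_{T\to\infty}a_T^{-1}\log Z_T\ge-\cJ_*$.

\textup{(2)} If $H<1/2$ and $d\ge2$, then $\log Z_T\ge-CT$ for all $T>0$.
\end{lemma}

\begin{lemma}\label{L:LD}
If $H>1/2$ and $F\subset C([0,1];\R^d)$ is closed, then
\[
  \limsup_{T\to\infty}a_T^{-1}\log
  \E\big[\mathcal E_T;\ r_T^{-1}B^H_{T\cdot}\in F\big]\le-\inf_F\cJ .
\]
\end{lemma}

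For $H<1/2$, an error of order $T$ in $\log Z_T$ only gives
$R_T\lesssim T^{H+1/2}$. The other two lemmas are therefore proved by comparing
partition functions with one another.

\begin{lemma}\label{L:small}
Let $H<1/2$ and $dH>2$. There is $\beta_0(d,H)>0$ such that for $\beta\le\beta_0$,
$T\ge12$, $s\in[T/2,3T/4]$, $t\in[0,T/4]$ and $r>0$,
\[
  \Q_T\left(|B^H_s-B^H_t|\le r\right)\le C\,(r/T^H)^d .
\]
\end{lemma}

\begin{lemma}\label{L:tail}
Put $w_T\coloneqq T^\theta\log^3T$ in the setting of Theorem~\ref{T:rough}, and
$w_T\coloneqq\log^3T$ in the setting of Theorem~\ref{T:high}. In both cases, for
all large $T$,
\[
  \Q_T\left(R_T>C\,T^H\sqrt{w_T}\,\log T\right)\le e^{-w_T}.
\]
\end{lemma}

To prove Lemma~\ref{L:tail}, we impose Neumann boundary conditions on the
Gaussian energy and show that the free energy is then additive up to an error of
order $w_T$. Several ideas are borrowed here. Reflection as a source of Gaussian
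bounds comes from reflection positivity~\cite{fss,fils}; see~\cite{gll} for its
use with long-range interactions in one dimension. Neumann bracketing is
classical in field theory~\cite{grs}, and almost additivity is used to obtain
local energy bounds in~\cite{aco,armstrong-serfaty}. In our model the reflected
copies of a path lie on top of each other and repel strongly. The main new step
is to pull them apart by a random function that varies only on a Cantor set. The
resulting estimate plays the role that the Hammersley--Welsh bound~\cite{hw}
plays for the self-avoiding walk. Lemma~\ref{L:small} is proved by induction on
the length of the path and uses no lace expansion.

Section~\ref{S:proof} contains the proofs. In Section~\ref{S:disc} we compare the
exponents with those of~\cite{ckmx} and say what remains open. The appendix
collects the facts about Gaussian processes that we use.

\section{Proof of the main results}\label{S:proof}

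We first deduce the theorems from the lemmas. Unless stated otherwise, $c$ and
$C$ are positive constants that depend only on $d$, $H$ and $\beta$ and may change
between occurrences.

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
Lemma~\ref{L:Z}(1), together with Lemma~\ref{L:LD} for the whole space, gives the
limit of $a_T^{-1}\log Z_T$. Let $F$ be the set of functions at uniform distance
at least $\epsilon$ from all minimizers of $\cJ$. The sublevel sets of $\cJ$ are
compact by Lemma~\ref{L:var}, so $\inf_F\cJ>\cJ_*$. The two lemmas now
give~\eqref{E:shape}. The last assertion follows because the radius of gyration
is $1$-Lipschitz for the uniform norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rough}]
The upper bound is Lemma~\ref{L:tail}. For the lower bound we argue as
in~\cite{ckmx}. If $R_T\le r$ with $r\ge1$, the path spends time at least $3T/4$ in
a ball of radius $2r$. The Cauchy--Schwarz inequality then gives
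$\int L_T^2\ge cT^2/r^d$. By Lemma~\ref{L:Z}(2),
$\Q_T(R_T\le r)\le\exp(CT-cT^2/r^d)$. This is at most $e^{-T}$ when $r$ is a small
multiple of $T^{1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:high}]
The upper bound is again Lemma~\ref{L:tail}. We have
\[
  T^2R_T^2=\iint_{0<t<s<T}|B^H_s-B^H_t|^2\,\ud s\,\ud t .
\]
Hence, if $R_T\le\eta T^H$, then $|B^H_s-B^H_t|\le8\eta T^H$ on at least three
quarters of the square $[T/2,3T/4]\times[0,T/4]$. Lemma~\ref{L:small} and
Markov's inequality give $\Q_T(R_T\le\eta T^H)\le C\eta^d$.
\end{proof}

The following notation is used in all the remaining proofs. Let
$V(z)\coloneqq|\mathbf B_1(0)\cap\mathbf B_1(z)|$. This function is radial and
Lipschitz, and it vanishes for $|z|\ge2$. For a continuous path $x$ and an
interval $I$, let
\[
  U_I(x)\coloneqq\beta\iint_{I^2}V(x_s-x_{s'})\,\ud s\,\ud s' .
\]
Then $\mathcal E_T=\exp(-U_{[0,T]}(B^H))$. The energy $U_I$ depends only on the
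increments of $x$ in $I$, and it is superadditive in $I$. The letter $\xi$, with
or without indices, denotes independent standard Gaussian vectors in $\R^d$. Note
that
\begin{equation}\label{E:smear}
  \sup_z\E\,V(z+\sqrt v\,\xi)\le C\min(1,v^{-d/2}).
\end{equation}

\subsection{Lower bounds on \texorpdfstring{$Z_T$}{the partition function}---Proof of Lemma~\ref{L:Z}}

\textbf{(1)} Let $H>1/2$, so that $\tau_T\coloneqq T/r_T\to0$. We have
$a_T=r_T^2/T^{2H}=\kappa_d\beta T^2/r_T$. By self-similarity, the Cameron--Martin
norm of $r_Tf(\cdot/T)$ on $[0,T]$ is $\sqrt{a_T}\,\|f\|_\cH$. For a path
$x=y+r_Tf(\cdot/T)$, a change of variables gives
\begin{equation}\label{E:scale}
  \frac{U_{[0,T]}(x)}{a_T}=\frac2{\kappa_d}\int_0^1\ud s\int_0^{r_T(1-s)}\ud r\,
  V\Big(y_{Ts+r\tau_T}-y_{Ts}+r_T\big[f(s+r/r_T)-f(s)\big]\Big).
\end{equation}
The integral of $V$ along a line through the origin is the integral of the
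squared lengths of the parallel chords of the unit ball. It equals
$4\int_{\R^{d-1}}(1-|z|^2)_+\,\ud z=\kappa_d$. Hence
\begin{equation}\label{E:line}
  \frac2{\kappa_d}\int_0^\infty V(rv)\,\ud r=\frac1{|v|}\in(0,\infty],\qquad v\in\R^d.
\end{equation}

Take $f(t)=(f_H(t)+\epsilon t)\mathbf u$ with $|\mathbf u|=1$. By~\eqref{E:CM} and
Jensen's inequality,
\[
  \log Z_T\ge-\tfrac12a_T\|f\|_\cH^2-\E\,U_{[0,T]}\big(B^H+r_Tf(\cdot/T)\big).
\]
Apply~\eqref{E:scale} with $y=B^H$. The expected integrand tends to $V(rf'(s))$
for almost every $(s,r)$. Once $\tau_T\le1$, it is bounded by
$V(0)\,\PP(r^H|B^H_1|\ge\epsilon r-2)$, which is integrable in $r$. Dominated
convergence and~\eqref{E:line} give $\liminf a_T^{-1}\log Z_T\ge-\cJ(f)$. Now let
$\epsilon\downarrow0$.

\medskip\noindent\textbf{(2)} Let $H<1/2$. We prove a more general statement,
which is needed later. For $f\colon\R\to\R^d$ whose derivative is square
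integrable and compactly supported, put
\begin{align*}
  \|f\|_*^2&\coloneqq\frac1{2\pi}\int_\R\big(1+c_H|k|^{2H-1}\big)|\widehat{f'}(k)|^2\,\ud k\\
  &=\int_\R|f'|^2+C\iint_{\R^2}\frac{f'(s)\cdot f'(s')}{|s-s'|^{2H}}\,\ud s\,\ud s',
\end{align*}
where $c_H$ is the constant in (G3) of the appendix. Let $X$ be a continuous
centered Gaussian process on $[0,t]$ with $X_0=0$. We call $X$
\textit{admissible} if, for every such $f$, the restriction of $f-f(0)$ to $[0,t]$
has Cameron--Martin norm at most $\|f\|_*$. By (G3), fBm is admissible. We claim
that if $d\ge2$, then every admissible $X$ satisfies
\begin{equation}\label{E:linear}
  \E\,e^{-U_{[0,t]}(X)}\ge e^{-Ct}.
\end{equation}

Let $m$ run over the powers of two in $[1,t]$, and define
\[
  \psi_s\coloneqq\sum_m m^{(1+H)/2}\sum_{0\le j\le t/m+1}\xi_{m,j}\,(1-|s/m-j|)_+ .
\]
A tent function at scale $m$ has $\|\cdot\|_*^2\le Cm^{-2H}$. Hence
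$\E\|\psi\|_*^2\le Ct\sum_mm^{-H}\le Ct$. If $s,s'\in[0,t]$ and
$2m\le|s-s'|<4m$, then some tent at scale $m$ is at least $1/2$ at $s$ and
vanishes at $s'$. So the coordinates of $\psi_s-\psi_{s'}$ have variance at least
$c|s-s'|^{1+H}$ whenever $|s-s'|\ge2$. Since $d(1+H)/2>1$, \eqref{E:smear} gives
$\E\,U_{[0,t]}(x+\psi)\le Ct$ for every path $x$. Lemma~\ref{L:shift}
yields~\eqref{E:linear}. \qed

\subsection{The large deviation upper bound---Proof of Lemma~\ref{L:LD}}

Write $\osc(y;I)\coloneqq\sup_{s,s'\in I}|y_s-y_{s'}|$. Let $\Omega_T$ be the closed
set of paths $y$ on $[0,T]$ such that
\[
  \sup|y|\le\sqrt{r_TT^H}\qquad\text{and}\qquad
  \int_0^1\osc\big(y;[Ts,(Ts+\sqrt{\tau_T})\wedge T]\big)\,\ud s\le\tau_T^{H/4}.
\]
By self-similarity and Markov's inequality, $\PP(B^H\in\Omega_T)\to1$. Define
\[
  D_T(x)\coloneqq\min\big\{\|f\|_\cH:\ x-r_Tf(\cdot/T)\in\Omega_T\big\},
\]
with $\min\emptyset=\infty$. Borell's inequality (G2) gives, for large $T$,
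\begin{equation}\label{E:borell}
  \PP\big(D_T(B^H)>p\big)\le e^{-a_Tp^2/2},\qquad p\ge0 .
\end{equation}
We claim that for each fixed $p$,
\begin{equation}\label{E:liminf}
  \liminf_{T\to\infty}\ \inf\Big\{\frac{U_{[0,T]}(x)}{a_T}:\
  r_T^{-1}x_{T\cdot}\in F,\ D_T(x)\le p\Big\}\ge\inf_F\cJ-\frac{p^2}2 .
\end{equation}

Take such paths along a sequence $T\to\infty$, and write them as
$y^T+r_Tf_T(\cdot/T)$ with $y^T\in\Omega_T$ and $\|f_T\|_\cH\le p$. Along a
subsequence, $f_T$ converges weakly to some $f$ with $\|f\|_\cH\le p$. By the
compact embedding recalled in the appendix, $f_T'\to f'$ in $L^2[0,1]$. Since
$\sup|y^T|=o(r_T)$ and $F$ is closed, $f\in F$.

Fix $M>1$ and let $(s,r)$ range over $[0,1-1/M]\times[0,M]$. The second condition
in the definition of $\Omega_T$ gives $y^T_{Ts+r\tau_T}-y^T_{Ts}\to0$ in measure.
The quantity $r_T[f_T(s+r/r_T)-f_T(s)]$ is $r$ times an average of $f_T'$ over a
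shrinking interval, so it tends to $rf'(s)$ in $L^2$. Apply Fatou's lemma
in~\eqref{E:scale}, let $M\to\infty$, and use~\eqref{E:line}. The lower limit of
the normalized energies is then at least $\int_0^1|f'|^{-1}\ge\cJ(f)-p^2/2$. This
proves~\eqref{E:liminf}.

Finally, fix an integer $M$ and split $[0,M]$ into intervals of length $M^{-2}$.
On the event that $D_T(B^H)$ lies in one of them, use~\eqref{E:borell} at its
left end and~\eqref{E:liminf} at its right end. On $\{D_T(B^H)>M\}$,
use~\eqref{E:borell} and $\mathcal E_T\le1$. The upper limit in the lemma is then
at most $\max\{-\inf_F\cJ+1/M,\,-M^2/2\}$. Let $M\to\infty$. \qed

\subsection{Cutting the path when \texorpdfstring{$dH>2$}{dH>2}---Proof of Lemma~\ref{L:small}}

In this subsection $H<1/2$, $dH>2$, and constants depend only on $d$ and $H$.
Along with Lemma~\ref{L:small} we prove the following bound, which is used in
Section~\ref{S:tail}.

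\begin{lemma}\label{L:cut}
Let $\beta\le\beta_0$, let $X$ be admissible on $I$, and let $I_1,\dots,I_n$ be a
partition of $I$ into intervals. Then
$\E\,e^{-U_I(X)}\ge e^{-n}\,\E\,e^{-\sum_iU_{I_i}(X)}$.
\end{lemma}

\noindent\textbf{Step 1. Independent bridges.} Let $\mathcal I$ be the family of
intervals $[jm,(j+4)m]$ with $j\in\mathbb Z$ and $m\in\{\frac12,1,2,4,\dots\}$. It
contains all dyadic intervals of length at least $2$. For $J\in\mathcal I$, let
$b_J$ be independent Brownian bridges on $J$, extended by zero, with squared
Cameron--Martin norms $\varsigma^{-1}|J|^{1-2H}\int_J|f'|^2$. The constant
$\varsigma>0$ is chosen below. For a compact interval $I$, put
\[
  N_I\coloneqq\sum_{J\in\mathcal I,\ J\subset I}b_J .
\]

Take finitely many functions $f_J\in H^1_0(J;\R^d)$, and let
$F_l\coloneqq\sum_{|J|=l}f_J$ for $l=2,4,8,\dots$. A point is interior to at most
four intervals of each length. By the Poincar\'e inequality,
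$\int(|F_l'|^2+l^{-2}|F_l|^2)\le C\sum_{|J|=l}\int|f_J'|^2$. Splitting the sum at
$l=1/|k|$ shows that
\[
  \sum_l\frac{l^{2H-1}}{k^2+l^{-2}}\le\frac C{|k|^{1+2H}+k^2}.
\]
The Cauchy--Schwarz inequality in $l$ therefore gives
\[
  \Big\|\sum_Jf_J\Big\|_*^2
  \le C\sum_ll^{1-2H}\int(k^2+l^{-2})|\widehat{F_l}(k)|^2\,\ud k
  \le C\sum_J|J|^{1-2H}\int|f_J'|^2 .
\]
Let $\varsigma$ be the reciprocal of the last constant. By (G5), every admissible
process on $I$ has the law of $N_I+X'$ with $X'$ independent of $N_I$. We will
condition on $X'$. So, for an arbitrary continuous path $x$, define
\[
  \cZ_I(x)\coloneqq\E\,e^{-U_I(x+N_I)},
\]
and let $\Q_I^x$ be the law of $y=x+N_I$ weighted by $e^{-U_I(y)}/\cZ_I(x)$.

\medskip\noindent\textbf{Step 2. The induction hypothesis.} We will find
$C_1\ge1$ and $\beta_0$ such that, for $\beta\le\beta_0$ and every $I$,
\begin{equation}\label{E:dens}
  \Q_I^x\big(|y_s-Y|\le r\big)\le C_1(r/\ell^H)^d .
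\end{equation}
Here $x$ and $r>0$ are arbitrary, $s\in I$,
$3\le\ell\le\operatorname{dist}(s,\partial I)$, and $Y$ is any measurable
$\R^d$-valued function of the path $y$ outside $(s-\ell,s+\ell)$.

Suppose that \eqref{E:dens} holds for two adjacent intervals $I_1$ and $I_2$ with
union $I$. Under $\Q^x_{I_1}\otimes\Q^x_{I_2}$, the mean of $U_I-U_{I_1}-U_{I_2}$
is at most
\[
  \delta\coloneqq CC_1\beta\iint_{\R_+^2}\big(1+\max(a,a')\big)^{-dH}\,\ud a\,\ud a',
\]
where $a$ and $a'$ stand for the distances of the two times from $\partial I_1$
and $\partial I_2$. The integral is finite because $dH>2$. Condition on
$N'\coloneqq N_I-N_{I_1}-N_{I_2}$ and apply Jensen's inequality. This gives
\begin{equation}\label{E:cut}
  e^{-\delta}\,\E\big[(\cZ_{I_1}\cZ_{I_2})(x+N')\big]\le\cZ_I(x)
  \le\E\big[(\cZ_{I_1}\cZ_{I_2})(x+N')\big].
\end{equation}
Since $x$ is arbitrary, \eqref{E:cut} can be iterated, with a factor
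$e^{-\delta}$ for each cut.

We prove~\eqref{E:dens} by induction on the number of integers in the interior of
$I$. If there are none, the statement is empty. In the inductive step,
\eqref{E:cut} is available whenever a subinterval of $I$ is cut at one of its
interior integers. Steps 3 and 4 produce constants $\epsilon\in(0,1/2]$ and $C_1$
that depend only on $d$ and $H$. We then take $\beta_0$ so small that
$\delta\le\epsilon/2$ and $\beta V(0)\le\epsilon$.

\medskip\noindent\textbf{Step 3. An almost log-convex approximation.} We claim
that for every dyadic interval $J\subset I$ with $|J|\ge1$, there is a function
$g_J$ of the increments of $x$ in $J$ such that
\begin{gather}
  (1-\epsilon)\cZ_J\le g_J\le\cZ_J,\label{E:g1}\\
  \sqrt{g_J(x+\phi)\,g_J(x-\phi)}\ge
  g_J(x)\exp\big(-|J|^{2-2H}\Lip(\phi)^2\big)\label{E:g2}
\end{gather}
for all $x$ and all Lipschitz $\phi\colon J\to\R^d$.

For $|J|=1$, take $g_J\equiv e^{-\beta V(0)}$. Otherwise let $J_1,J_2$ be the
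halves of $J$. Put $g_i\coloneqq g_{J_i}$, $\bar g_i\coloneqq\cZ_{J_i}-g_i$ and
$N'\coloneqq N_J-N_{J_1}-N_{J_2}$, and define
\[
  g_J(x)\coloneqq e^{-\delta}\,\E\big[(g_1g_2+g_1\bar g_2+\bar g_1g_2)(x+N')\big]
  \eqqcolon G_0(x)+G_1(x)+G_2(x).
\]
The omitted term $\bar g_1\bar g_2$ lies between $0$ and
$\epsilon^2\cZ_{J_1}\cZ_{J_2}$. Since $e^{-\delta}(1-\epsilon^2)\ge1-\epsilon$,
\eqref{E:cut} gives~\eqref{E:g1}.

Write $D\coloneqq|J|^{2-2H}\Lip(\phi)^2$. The Cauchy--Schwarz inequality
and~\eqref{E:g2} for the two halves give
\[
  \sqrt{G_0(x+\phi)G_0(x-\phi)}\ge G_0(x)\exp(-2^{2H-1}D).
\]
For $G_1$, write $\phi=\tilde\phi+\chi$, where $\tilde\phi$ is linear on $J_1$,
constant on $J_2$, and equal to $\phi$ at both ends of $J$. Then
$\Lip(\tilde\phi)\le2\Lip(\phi)$. The function $\chi$ lies in the Cameron--Martin
space of $b_J$, which is a summand of $N'$, and $\|\chi\|^2\le9D/\varsigma$. The
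shift $\tilde\phi$ does not affect $\bar g_2$. Hence, by~\eqref{E:CM},
\[
  G_1(x\pm\phi)=e^{-\delta}\,\E\Big[g_1(x\pm\tilde\phi+N')\,\bar g_2(x+N')\,
  e^{\pm\langle b_J,\chi\rangle-\|\chi\|^2/2}\Big].
\]
The Cauchy--Schwarz inequality and~\eqref{E:g2} for $J_1$ give
\[
  \sqrt{G_1(x+\phi)G_1(x-\phi)}\ge G_1(x)e^{-C_2D},\qquad C_2\coloneqq2+5/\varsigma .
\]
The same holds for $G_2$. Since $\bar g_i\le2\epsilon g_i$, we have
$G_1+G_2\le4\epsilon g_J$. Apply the Cauchy--Schwarz inequality and then Jensen's
inequality to the sum of the three terms:
\[
  \sqrt{g_J(x+\phi)g_J(x-\phi)}\ge g_J(x)\exp\big(-(2^{2H-1}+4\epsilon C_2)D\big).
\]
As $H<1/2$, we can fix $\epsilon$ with $2^{2H-1}+4\epsilon C_2\le1$. This
proves~\eqref{E:g2}.

\medskip\noindent\textbf{Step 4. Closing the induction.} Given $s$ and $\ell$,
choose a power of two $m\ge1$ with $\ell/6<m\le\ell/3$. Choose $j\in\mathbb Z$
with $s\in[(j+1)m,(j+2)m]$. Put
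\[
  J\coloneqq[jm,(j+4)m]\subset I,\quad J_1\coloneqq[jm,(j+1)m],\quad
  J_2\coloneqq[(j+2)m,(j+3)m].
\]
Let $\phi$ rise linearly from $0$ to $m^H$ on $J_1$, stay constant between $J_1$
and $J_2$, fall linearly to $0$ on $J_2$, and vanish elsewhere. Its support lies
in $(s-\ell,s+\ell)$. Its squared Cameron--Martin norm for a coordinate of $b_J$
is a constant $c_0$ that does not depend on $m$. We can therefore write
$b_J=\zeta\phi+b'$, where $\zeta$ has the law of $c_0^{-1/2}\xi$ and is
independent of $b'$.

Cut $I$ at the four endpoints of $J_1$ and $J_2$. By~\eqref{E:cut}, $\Q_I^x$ is at
most $e^{4\delta}$ times the measure in which the five pieces do not interact.
Consider the latter measure. The event in~\eqref{E:dens} does not involve
$N_{J_1}$ or $N_{J_2}$, so we integrate them out. We condition on $b'$ and on the
other bridges. The energies of the other three pieces do not depend on $\zeta$.
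Hence the conditional density of $\zeta$ is proportional to
$e^{-c_0|z|^2/2}(\cZ_{J_1}\cZ_{J_2})(x'+z\phi)$ for some path $x'$.
By~\eqref{E:g1}, it is at most $4p(z)$, where $p$ is the probability density
proportional to $e^{-c_0|z|^2/2}(g_{J_1}g_{J_2})(x'+z\phi)$. By~\eqref{E:g2},
\[
  1=\int_{\R^d}\frac{p(z+a)+p(z-a)}2\,\ud a
  \ge p(z)\int_{\R^d}e^{-(2+c_0/2)|a|^2}\,\ud a ,
\]
so $p\le C$. Under the conditioning, $y_s-Y$ equals $m^H\zeta$ plus a constant.
This proves~\eqref{E:dens} with a constant $C_1$ that depends only on $d$ and
$H$, and the induction is complete.

Now \eqref{E:cut} holds for cuts at arbitrary points. Averaging over $x=X'$ gives
Lemma~\ref{L:cut}. The measure $\Q_T$ is a mixture of the measures
$\Q^x_{[0,T]}$. So \eqref{E:dens} with $\ell=T/4$ and $Y=y_t$ gives
Lemma~\ref{L:small}. \qed

\subsection{Gluing along a Cantor set}

We now find a substitute for Lemma~\ref{L:cut} that holds for all $H<1/2$,
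$d\ge2$ and $\beta>0$. Definition~\eqref{E:theta} implies
\begin{equation}\label{E:rel}
  2h\le\min(2H,\theta),\qquad dh<1,\qquad 2-d(h+\theta/2)=\theta .
\end{equation}

For a path $x$ on $[0,t]$, define its \textit{maximal density} at time $s$ by
\[
  \rho(x;s)\coloneqq\sup_{v\ge0}\int_0^t\E\,V(x_s-x_{s'}+\sqrt v\,\xi)\,\ud s' .
\]
Let $L(y)\coloneqq\int_0^t\mathbf 1_{\mathbf B_1(y)}(x_s)\,\ud s$, and let $L^*$ be
its Hardy--Littlewood maximal function. Gaussian averages of $L$ are bounded by
$L^*$, and $\|L^*\|_2\le C\|L\|_2$; see~\cite{stein}. Hence
$\rho(x;s)\le\int_{\mathbf B_1(x_s)}L^*$, and
\begin{equation}\label{E:max}
  \int_0^t\rho(x;s)\,\ud s\le\int_{\R^d}LL^*\le C\,U_{[0,t]}(x).
\end{equation}

Divide $[0,nt]$ into the blocks $I_i\coloneqq[(i-1)t,it]$. For a path $x$ on
$[0,nt]$ and $s\in[0,t]$, put
\[
  x^{(i)}_s\coloneqq
  \begin{cases}
    x_{(i-1)t+s}-x_{(i-1)t},&i\text{ odd},\\
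    x_{it-s}-x_{it},&i\text{ even}.
  \end{cases}
\]

\begin{lemma}\label{L:glue}
Let $q\coloneqq2^{1/\theta}>2$. For every $t\ge q$ there is a set
$K_t\subset[0,t]$ with $|K_t|\le Ct^\theta$ and the following property. For all
$n\ge2$, all $M>0$ and all admissible $X$ on $[0,nt]$,
\[
  \E\,e^{-U_{[0,nt]}(X)}\ge e^{-Cn(M+t^\theta\log^3(nt))}\,
  \E\Big[e^{-\sum_iU_{I_i}(X)};\ \max_i\int_{K_t}\rho(X^{(i)};s)\,\ud s\le M\Big].
\]
\end{lemma}

\begin{proof}
Write $t=\ell q^p$ with $1\le\ell<q$ and an integer $p\ge1$. Call $[0,t]$ the
\textit{cell} of level $p$. A cell of level $j\ge1$ has length $\ell q^j$. It
consists of two cells of level $j-1$ at its ends and an open \textit{gap} between
them. Let $K_t$ be the union of the $2^p\le t^\theta$ cells of level $0$. This set
is symmetric under $s\mapsto t-s$. Repeat the construction in every block, and
let $K$ be the union of the $n$ copies of $K_t$. The gaps $G$ satisfy
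\begin{equation}\label{E:gaps}
  \sum_G|G|^\theta\le Cnp\,2^p\le Cnt^\theta\log t .
\end{equation}

For a cell $J$ of level $j$, let $\phi_J$ be the distribution function of the
uniform law on $K\cap J$. Take two independent points from this law. The smallest
cell containing both has level $i$ with probability at most $2^{i-j}$. If
$i\ge1$, the points are then at least $cq^i$ apart. Since $2H<1$, \eqref{E:rel}
gives
\[
  \|\phi_J\|_*^2\le C\sum_{i=0}^jq^{-\theta(j-i)-2Hi}\le C|J|^{-2h}\log t .
\]
Write $J\sim G$ if the cell $J$ and the gap $G$ share an endpoint. Each gap has
at most $2p$ such cells. Define
\[
  \psi\coloneqq\sum_G\sum_{J\sim G}|G|^{\theta/2}|J|^h\,\xi_{G,J}\,\phi_J .
\]
This function is constant on every gap. By~\eqref{E:gaps},
$\E\|\psi\|_*^2\le Cnt^\theta\log^3t$. In view of Lemma~\ref{L:shift}, it suffices
to prove that every path $x$ satisfies
\begin{equation}\label{E:pairs}
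  \E\,U_{[0,nt]}(x+\psi)\le\sum_iU_{I_i}(x)
  +C\sum_i\int_{K_t}\rho(x^{(i)};s)\,\ud s+Cnt^\theta\log(nt).
\end{equation}
The pairs of times $s<s'$ that lie in a common gap contribute at most
$\sum_iU_{I_i}(x)$. We divide the other pairs into three cases.

\medskip\noindent\textit{Case I: $s'-s\le3q$.} Both times are within distance $3q$
of $K$. These pairs contribute at most $Cnt^\theta$.

\medskip\noindent\textit{Case II: $3q<s'-s\le3t$.} Let $j\le p-1$ be maximal with
$\ell q^j\le(s'-s)/3$. The components of the union of the cells of level $j$ have
length at most $2\ell q^j$. Hence $[s,s']$ meets a gap $G$ with
$|G|\ge(q-2)\ell q^j\ge c(s'-s)$. Assign the pair to such a gap. Let $m$ be the
larger of the distances from $s$ and $s'$ to $G$, so that $m\le C|G|$.

Suppose that $m\ge\ell$. Then $[s,s']$ contains a cell $J\sim G$ with $|J|\ge cm$.
So the coordinates of $\psi_{s'}-\psi_s$ have variance at least
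$c|G|^\theta m^{2h}$. By~\eqref{E:smear} and~\eqref{E:rel}, the pairs of this kind
that are assigned to $G$ contribute at most
\[
  C|G|\int_0^{C|G|}\big(|G|^\theta m^{2h}\big)^{-d/2}\,\ud m=C|G|^\theta .
\]

Suppose that $m<\ell$. Then both times lie in $G\cup J\cup J'$, where $J$ and $J'$
are the cells of level $0$ next to $G$. The pairs with neither time in $G$
contribute at most $C$. If one time is fixed in $J\cup J'$ and the other ranges
over $G$, the increment of $\psi$ is an isotropic Gaussian vector that does not
depend on the time in $G$. The integral over $G$ is therefore at most the maximal
density of the block at the fixed time.

Each cell of level $0$ is next to at most two gaps. Summing over $G$ and
using~\eqref{E:gaps}, we see that the contribution of Case~II is bounded by the
last two terms in~\eqref{E:pairs}.

\medskip\noindent\textit{Case III: $s'-s>3t$.} The interval $[s,s']$ contains at
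least $(s'-s)/(3t)$ whole blocks. The central gap of each adds at least
$ct^{\theta+2h}$ to the variance of $\psi_{s'}-\psi_s$. Since $d\ge2$, these pairs
contribute at most
\[
  Cnt\int_t^{nt}\big(t^{\theta+2h}\,r/t\big)^{-d/2}\,\ud r\le Cnt^\theta\log n .
\]
This proves~\eqref{E:pairs}.
\end{proof}

\subsection{The upper tail of \texorpdfstring{$R_T$}{the radius}---Proof of Lemma~\ref{L:tail}}\label{S:tail}

Fix a large $T$ and put $\Lambda\coloneqq T^{2/H}\ge T^4$. No constant below
depends on $T$.

\medskip\noindent\textbf{Step 1. The Neumann model.} Let
$\mu(\ud\lambda)\coloneqq c\,\lambda^{2H-2}\ud\lambda$ on $(0,\infty)$, with $c$
chosen so that
$\int_0^\infty\frac{\lambda^2k^2}{\lambda^2+k^2}\,\mu(\ud\lambda)=c_H|k|^{1+2H}$.
Put $\mu_\Lambda\coloneqq\mu((\Lambda,\infty))=C\Lambda^{2H-1}\le1$ and
\[
  \omega(k)\coloneqq\mu_\Lambda k^2+\int_0^\Lambda\frac{\lambda^2k^2}{\lambda^2+k^2}\,\mu(\ud\lambda).
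\]
Then
\begin{equation}\label{E:omega}
  0\le\omega(k)-c_H|k|^{1+2H}=\int_\Lambda^\infty\frac{k^4}{\lambda^2+k^2}\,\mu(\ud\lambda)
  \le\min\big(k^2,\,C\Lambda^{2H-3}k^4\big).
\end{equation}
For a continuous path $x$ on an interval $I$, define
\[
  \cN_I^\lambda(x)\coloneqq\inf_y\int_I\big(|y'|^2+\lambda^2|y-x|^2\big),\qquad
  \cN_I(x)\coloneqq\int_0^\Lambda\cN_I^\lambda(x)\,\mu(\ud\lambda).
\]
The quadratic form $\cN_I$ is superadditive in $I$. It is invariant under time
reversal and under adding a constant to $x$. Taking $y=0$ gives
$0\le\cN_I(x)\le C\Lambda^{1+2H}\int_I|x|^2$. If $f'\in L^2(\R)$, Plancherel's
theorem gives
\begin{equation}\label{E:planch}
  \mu_\Lambda\int_\R|f'|^2+\cN_\R(f)
  =\frac1{2\pi}\int_\R\frac{\omega(k)}{k^2}\,|\widehat{f'}(k)|^2\,\ud k .
\end{equation}
For $I=[0,t]$, the minimizer $y_\lambda$ solves $y''=\lambda^2(y-x)$ with
$y'(0)=y'(t)=0$. If $\tilde x$ is the even $2t$-periodic extension of $x$, then
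\begin{equation}\label{E:y}
  y_\lambda=\tfrac\lambda2e^{-\lambda|\cdot|}*\tilde x .
\end{equation}

Let $\W$ be the law of $\mu_\Lambda^{-1/2}$ times a standard Brownian motion in
$\R^d$. On paths indexed by $[0,t]$, define the probability measures
\[
  \sP_t\propto e^{-\cN_{[0,t]}/2}\,\W,\qquad \sQ_t\propto e^{-U_{[0,t]}}\,\sP_t .
\]
By (G4), $\sP_t$ is Gaussian, with squared Cameron--Martin norm
$\mu_\Lambda\int_0^t|f'|^2+\cN_{[0,t]}(f)$. It is admissible by~\eqref{E:omega}
and~\eqref{E:planch}. For a set of paths $\cG$, put
\[
  \sZ(t;\cG)\coloneqq\E^\W\big[e^{-\cN_{[0,t]}/2-U_{[0,t]}};\ \cG\big],
\]
and write $\sZ(t)$ when $\cG$ is the whole space. Independence of Brownian
increments and Jensen's inequality give, respectively,
\begin{equation}\label{E:sub}
  \sZ(t+t')\le\sZ(t)\sZ(t')\qquad\text{and}\qquad e^{-C\Lambda^2t^2}\le\sZ(t)\le1 .
\end{equation}
Let $\cG_0\coloneqq\{x:\osc(x;[0,t])\le\Lambda^3\}$. For $t\le T$, we have
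\begin{equation}\label{E:G0}
  \sQ_t(\cG_0^c)\le Ce^{C\Lambda^2T^2-c\mu_\Lambda\Lambda^6/T}\le1/4 .
\end{equation}
Set $\varphi\coloneqq T^{-1}\log\sZ(T)$ and
$\sigma(t)\coloneqq\log\sZ(t)-t\varphi$. In the next two steps we prove that
\begin{equation}\label{E:additive}
  \sigma(t)\le Cw_T\qquad\text{for all }t\in[0,T].
\end{equation}

\medskip\noindent\textbf{Step 2. Reflection.} Let $0<t\le T$,
$n\coloneqq\lceil\Lambda^3\rceil$ and $\cG\subset\cG_0$. We claim that
\begin{equation}\label{E:reflect}
  \E^\W\Big[e^{-\cN_{[0,nt]}/2-\sum_iU_{I_i}};\ x^{(i)}\in\cG\text{ for all }i\Big]
  \ge e^{-Cn\log^3T}\,\sZ(t;\cG)^n .
\end{equation}

For $x\in\cG_0$ and $a\in\{0,t\}$, \eqref{E:y} gives
\[
  \Delta^a_\lambda(x)\coloneqq y_\lambda(a)-x_a
  =\int_0^\infty\lambda e^{-\lambda r}(\tilde x_{a+r}-x_a)\,\ud r .
\]
This function of $\lambda$ is bounded by $\Lambda^3$ for $\lambda>0$. For each
$p>0$, it is analytic and bounded by $5\Lambda^3$ on the disc
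$|\lambda-3p/2|\le p$. So its Taylor coefficients in the variable
$(\lambda-3p/2)/p$ are bounded by $5\Lambda^3$. On $[p,2p]$ this variable has
modulus at most $1/2$. Hence the first $C\log T$ coefficients, rounded to
precision $c\Lambda^{-4}$, determine the function on $[p,2p]$ up to an error of
$\Lambda^{-4}/2$.

Cover $[\Lambda^{-6/H},\Lambda]$ by $C\log T$ such intervals. We obtain a partition
of $\cG$ into at most $e^{C\log^3T}$ classes. Two paths in the same class have
values of $\Delta^a_\lambda$ within $\Lambda^{-4}$ of each other, for both values
of $a$ and all $\lambda\in[\Lambda^{-6/H},\Lambda]$. Some class $\cG'$ satisfies
$\sZ(t;\cG')\ge e^{-C\log^3T}\sZ(t;\cG)$.

Now let $x$ be a path on $[0,nt]$ with all $x^{(i)}$ in $\cG'$. Join the
minimizers for $\cN^\lambda_{I_1}(x),\dots,\cN^\lambda_{I_n}(x)$ into one function.
Consecutive blocks are read in opposite directions. So the jump of this function
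at $it$ is $j_i=\Delta^a_\lambda(x^{(i+1)})-\Delta^a_\lambda(x^{(i)})$, with the same
$a$ in both terms. Remove the jumps by subtracting
$g(s)\coloneqq\sum_ij_ie^{-\lambda(s-it)}\mathbf 1_{\{s>it\}}$. The first variation
vanishes on each block, so
\[
  \cN^\lambda_{[0,nt]}(x)-\sum_i\cN^\lambda_{I_i}(x)\le2\lambda^2\int|g|^2
  \le\lambda n^2\max_i|j_i|^2 .
\]
Integrate against $\mu$, using $|j_i|\le2\Lambda^3$ for $\lambda<\Lambda^{-6/H}$
and $|j_i|\le\Lambda^{-4}$ otherwise. This gives
\[
  \cN_{[0,nt]}(x)-\sum_i\cN_{I_i}(x)\le Cn^2\big(\Lambda^{-6}+\Lambda^{2H-8}\big)\le C .
\]
Under $\W$, the paths $x^{(i)}$ are independent with law $\W$. Restricting each of
them to $\cG'$ proves~\eqref{E:reflect}.

\medskip\noindent\textbf{Step 3. Almost additivity.} Say that $\cG\subset\cG_0$ has
\textit{gluing cost} $M$ if
\[
  \E^{\sP_{nt}}\big[e^{-U_{[0,nt]}}\big]\ge e^{-nM}\,
  \E^{\sP_{nt}}\big[e^{-\sum_iU_{I_i}};\ x^{(i)}\in\cG\text{ for all }i\big].
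\]
By~\eqref{E:sub},
$\log\sZ(nt)\le\lfloor nt/T\rfloor\log\sZ(T)\le nt\varphi+n$. Together
with~\eqref{E:reflect}, this shows that a set with gluing cost $M$ satisfies
\begin{equation}\label{E:cost}
  \log\sZ(t;\cG)\le t\varphi+M+C\log^3T .
\end{equation}
In the setting of Theorem~\ref{T:high}, $\cG_0$ has gluing cost $1$ by
Lemma~\ref{L:cut}. So \eqref{E:G0} and~\eqref{E:cost} give~\eqref{E:additive}.

Consider the setting of Theorem~\ref{T:rough}. By~\eqref{E:linear}, $\cG_0$ has
gluing cost $Ct$. Hence $\sigma(t)\le C\log^3T$ for $t\le2q$. For $2q<t\le T$, we
trim the ends of the path so that Lemma~\ref{L:glue} applies. Put
$\alpha\coloneqq4^{-1/\theta}$ and $t'\coloneqq(1-\alpha)t\ge q$. By Jensen's
inequality and~\eqref{E:linear},
\[
  \E^{\sQ_t}[U_{[0,t]}]\le\log\E^{\sQ_t}\big[e^{U_{[0,t]}}\big]
  =-\log\E^{\sP_t}\big[e^{-U_{[0,t]}}\big]\le Ct .
\]
Therefore~\eqref{E:max} gives
\[
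  \frac1{\alpha t}\int_0^{\alpha t}\ud a\ \E^{\sQ_t}\int_{a+K_{t'}}\rho(x;s)\,\ud s
  \le\frac{|K_{t'}|}{\alpha t}\,Ct\le C_3t^\theta .
\]
Fix $a\in[0,\alpha t]$ for which the expectation is at most $C_3t^\theta$. Let
$\cG$ be the set of paths on $[0,t']$ that have oscillation at most $\Lambda^3$
and satisfy $\int_{K_{t'}}\rho\le4C_3t^\theta$. Restricting a path can only lower
its maximal density. So Markov's inequality and~\eqref{E:G0} show that
$(x_{a+s}-x_a)_{s\le t'}\in\cG$ with $\sQ_t$-probability at least $1/2$. As
in~\eqref{E:sub}, it follows that
\[
  \sZ(t)\le2\,\sZ(a)\,\sZ(t';\cG)\,\sZ(\alpha t-a).
\]
By Lemma~\ref{L:glue}, $\cG$ has gluing cost $Ct^\theta\log^3T$. Now~\eqref{E:cost}
yields
\[
  \sigma(t)\le2\sup_{s\le\alpha t}\sigma(s)+Ct^\theta\log^3T .
\]
Since $2\alpha^\theta=1/2$, iterating this inequality proves~\eqref{E:additive}.

\medskip\noindent\textbf{Step 4. Gaussian bounds in the Neumann model.} From now
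on, $y_\lambda$ is the minimizer on $[0,T]$. For $u\in(0,T)$, put
$S_u\coloneqq\cN_{[0,T]}-\cN_{[0,u]}-\cN_{[u,T]}$. Superadditivity of $U$
and~\eqref{E:additive} give
\begin{equation}\label{E:dom}
  \E^{\sQ_T}\big[e^{S_u/2}\big]\le\frac{\sZ(u)\sZ(T-u)}{\sZ(T)}
  =e^{\sigma(u)+\sigma(T-u)}\le e^{Cw_T}.
\end{equation}
To bound $S_u$ from below, keep $y_\lambda$ on $[0,u]$ and add
$\lambda^{-1}y_\lambda'(u)e^{-\lambda(\cdot-u)}$ to it on $[u,T]$. The first
variation of the energy is $-2\lambda^{-1}|y'_\lambda(u)|^2$. The quadratic term is
at most $\lambda^{-1}|y'_\lambda(u)|^2$. Hence
\begin{equation}\label{E:Su}
  S_u\ge c\int_0^\Lambda\lambda^{2H-3}|y_\lambda'(u)|^2\,\ud\lambda .
\end{equation}

For $t\in[0,T]$, define
\[
  A_t\coloneqq\int_0^\Lambda\lambda^{2H-1}|y_\lambda(t)-x_t|^2\,\ud\lambda .
\]
We claim that
\begin{equation}\label{E:A}
  \E^{\sQ_T}\big[\exp(cA_t/\log T)\big]\le e^{Cw_T}.
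\end{equation}
Comparing Fourier multipliers in~\eqref{E:y} shows that
$\lambda\partial_\lambda y_\lambda=(\operatorname{sgn}(\cdot)e^{-\lambda|\cdot|})*y_\lambda'$.
By the Cauchy--Schwarz inequality, for $\lambda\le\Lambda$,
\begin{align*}
  |\lambda\partial_\lambda y_\lambda(t)|^2
  &\le\frac2{\lambda^2}\int_\R\lambda e^{-\lambda|t-u|}|y_\lambda'(u)|^2\,\ud u\\
  &\le\frac C{\lambda^2}\int_0^T\min\big(\Lambda,|t-u|^{-1}\big)|y_\lambda'(u)|^2\,\ud u .
\end{align*}
In the second line we summed the kernel over the images $\pm u+2T\mathbb Z$ of
$u\in[0,T]$. That sum is at most $C(\lambda e^{-\lambda|t-u|}+1/T)$. Hardy's
inequality states that
$\int_0^\Lambda\lambda^{2H-1}|g|^2\le H^{-2}\int_0^\Lambda\lambda^{2H+1}|g'|^2$ when
$g(\Lambda)=0$. Apply it to $g(\lambda)=y_\lambda(t)-y_\Lambda(t)$ and
use~\eqref{E:Su}. With $\zeta\coloneqq x_t-y_\Lambda(t)$, we get
\begin{equation}\label{E:At}
  A_t\le C\Lambda^{2H}|\zeta|^2+C\int_0^T\min\big(\Lambda,|t-u|^{-1}\big)S_u\,\ud u .
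\end{equation}

It remains to control $\zeta$. The cosine basis diagonalizes the Cameron--Martin
norm of $\sP_T$. So, under $\sP_T$ and up to an additive constant,
\[
  x_s=\sqrt{2/T}\,\sum_{j\ge1}\omega(k_j)^{-1/2}\,\xi_j\cos(k_js),\qquad k_j\coloneqq\pi j/T .
\]
The map $x\mapsto x-y_\lambda$ multiplies the $j$th coefficient by
$k_j^2/(\lambda^2+k_j^2)$. Hence, in each coordinate, the variance of $\zeta$ and
its covariance with any $x_s$ are bounded in absolute value by
\[
  \frac CT\sum_{j\ge1}\frac{k_j^{1-2H}}{\Lambda^2+k_j^2}\le C\Lambda^{-2H}.
\]
For $v\in\R^d$, tilting $\sP_T$ by $e^{v\cdot\zeta}$ therefore shifts the path by at
most $C\Lambda^{-2H}|v|$. This changes $U_{[0,T]}$ by at most
$CT^2\Lambda^{-2H}|v|=C\Lambda^{-H}|v|$. It follows that
$\E^{\sQ_T}[e^{v\cdot\zeta}]\le C\exp(C\Lambda^{-2H}|v|^2)$. Integrating over a
Gaussian $v$ gives $\E^{\sQ_T}[\exp(c\Lambda^{2H}|\zeta|^2)]\le C$. The kernel
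in~\eqref{E:At} has mass at most $C\log T$. So \eqref{E:A} follows
from~\eqref{E:dom} by the Cauchy--Schwarz and Jensen inequalities.

For $\lambda\le\pi/T$, all the multipliers above are at least $1/2$. Thus
$\int_0^T|y_\lambda-x|^2\ge TR_T^2/4$, where $R_T$ now denotes the radius of $x$.
Consequently $T^{-1}\int_0^TA_t\,\ud t\ge cR_T^2/T^{2H}$. By~\eqref{E:A} and Jensen's
inequality,
\begin{equation}\label{E:Ntail}
  \sQ_T\big(R_T^2\ge zT^{2H}\big)\le\exp(Cw_T-cz/\log T),\qquad z>0 .
\end{equation}

\medskip\noindent\textbf{Step 5. Return to fBm.} Let $X$ be the Gaussian process
with stationary increments and symbol $\omega$, as in (G3). For a continuous path
$x$ on $[0,T]$, let
\[
  \cF(x)\coloneqq\inf\Big\{\cN_\R(f)+\mu_\Lambda\int_{\R\setminus[0,T]}|f'|^2\Big\}.
\]
The infimum is over the continuous extensions $f$ of $x$ that are absolutely
continuous outside $[0,T]$. This is a quadratic form, and $\cF\ge\cN_{[0,T]}$. For
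an upper bound, extend $x$ by constants. Extend $y_\lambda$ by
$x_0+(y_\lambda(0)-x_0)e^{\lambda s}$ for $s<0$, which costs
$\lambda|y_\lambda(0)-x_0|^2$, and in the same way for $s>T$. This gives
\begin{equation}\label{E:F}
  \cN_{[0,T]}\le\cF\le\cN_{[0,T]}+C(A_0+A_T).
\end{equation}
In particular, $\cF$ is continuous for the uniform norm. By (G3), (G4)
and~\eqref{E:planch}, the law of $X$ on $[0,T]$ is proportional to $e^{-\cF/2}\,\W$,
since the two centered Gaussian measures have the same Cameron--Martin norm.

Let $\Q^X$ be the law of $X$ weighted by $e^{-U_{[0,T]}}$ and normalized. It is
proportional to $e^{-(\cF-\cN_{[0,T]})/2}\,\sQ_T$. By~\eqref{E:A},
$\E^{\sQ_T}[A_0+A_T]\le Cw_T\log T$. So \eqref{E:F} and Jensen's inequality give
$\Q^X\le e^{Cw_T\log T}\,\sQ_T$. Take $r\coloneqq CT^H\sqrt{w_T}\,\log T$ with $C$
large. Then~\eqref{E:Ntail} yields
\[
  \Q^X(R_T\ge r)\le e^{-2w_T}.
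\]

Finally, by~\eqref{E:omega}, we can write $B^H=X+Y-Y_0$. Here $Y$ is an independent
stationary Gaussian process with spectral density
$(c_H|k|^{1+2H})^{-1}-\omega(k)^{-1}$, and
\[
  \E|Y_t|^2\le C\int_0^\Lambda\Lambda^{2H-3}k^{2-4H}\,\ud k
  +C\int_\Lambda^\infty k^{-1-2H}\,\ud k\le C\Lambda^{-2H}=CT^{-4}.
\]
Let $\Upsilon\coloneqq(T^{-1}\int_0^T|Y_t|^2\ud t)^{1/2}$. Jensen's inequality gives
$\E\exp(cT^4\Upsilon^2)\le C$. The radii of $B^H$ and $X$ differ by at most
$\Upsilon$. Since $V$ is Lipschitz, their energies differ by at most
$CT^2\Upsilon$. By independence,
\[
  \Q_T(R_T>r+1)\le
  \frac{\Q^X(R_T\ge r)\,\E[e^{CT^2\Upsilon}]+\E[e^{CT^2\Upsilon};\Upsilon>1]}{\E[e^{-CT^2\Upsilon}]}
  \le Ce^{-2w_T}+Ce^{-cT^4}.
\]
For large $T$ this is at most $e^{-w_T}$, which proves Lemma~\ref{L:tail}. \qed

\section{Discussion}\label{S:disc}

\begin{example}
Table~\ref{Tb:exp} compares the exponents for some values of $(d,H)$ that are
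tabulated in~\cite{ckmx}. In the plane, Theorem~\ref{T:rough} confines the
exponent to $[1/2,(1+H)/2]$ when $H\le1/3$. This interval shrinks to a point as
$H\to0$, whereas the interval of~\cite{ckmx} tends to $[1/3,2/3]$.
\end{example}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|c|c|}\hline
$H$ & & $d=2$ & $d=3$ & $d=4$\\ \hline
$1/4$ & \cite{ckmx} & $[7/16,\,13/16]$ & $[13/42,\,11/14]$ & $[1/4,\,3/4]$\\
 & Theorem~\ref{T:rough} & $[1/2,\,\mathbf{5/8}]$ & $[1/3,\,\mathbf{1/2}]$ & $[1/4,\,9/20]$\\ \hline
$1/3$ & \cite{ckmx} & $[7/15,\,13/15]$ & $[1/3,\,5/6]$ & $[1/4,\,5/6]$\\
 & Theorem~\ref{T:rough} & $[1/2,\,\mathbf{2/3}]$ & $[1/3,\,7/12]$ & $[1/4,\,8/15]$\\ \hline
$2/3$ & \cite{ckmx} & $[5/9,\,10/9]$ & $[10/27,\,10/9]$ & $[5/18,\,10/9]$\\
 & Theorem~\ref{T:smooth} & $10/9$ & $10/9$ & $10/9$\\ \hline
\end{tabular}
\medskip
\caption{Ranges for the exponent of $R_T$, valid for all $\beta>0$. Logarithmic
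factors are ignored. Bold entries equal the Flory value~\eqref{E:flory}.}
\label{Tb:exp}
\end{table}

\begin{remark}
Formula~\eqref{E:line} explains why the dimension drops out of the exponent when
$H>1/2$. A path moving at a large speed $v$ pays $\kappa_d\beta/v$ per unit time
for being close to its immediate past. The Flory argument omits this term. For
$H>1/2$ it is the dominant one, so the upper bound in the first line
of~\eqref{E:old} has the correct order. Theorem~\ref{T:smooth} concerns the
occupation time model of~\cite{ckmx}. It makes no claim about renormalized local
time models, in which the interaction between nearby times is compensated.
\end{remark}

\begin{remark}
We do not determine $\nu$ for all $(d,H)$. We obtain nothing new for $H=1/2$. For
$H<1/2$ and $d\ge2$, our bounds do not match outside the setting of
Theorem~\ref{T:high}, and we do not claim that the Flory upper bound is attained.
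Theorem~\ref{T:high} needs $\beta$ to be small, and we expect that its
logarithmic factor can be removed. The exponent $\theta$ enters the proof of
Theorem~\ref{T:rough} only through Lemma~\ref{L:glue}. A cheaper way of gluing
would therefore lower $\overline\nu$.
\end{remark}

\appendix

\section{Fractional Brownian motions and the Cameron--Martin space}

We use the following standard facts; see~\cite{bogachev}. Here $X$ is a
continuous centered Gaussian process on a compact interval, $\|\cdot\|_X$ is its
Cameron--Martin norm, and $\langle X,\psi\rangle$ is the Paley--Wiener integral.

\begin{enumerate}
\item[(G1)] (Cameron--Martin formula.) If $\|\psi\|_X<\infty$ and $G\ge0$ is
measurable, then
\begin{equation}\label{E:CM}
  \E\,G(X)=\E\Big[G(X+\psi)\,e^{-\langle X,\psi\rangle-\|\psi\|_X^2/2}\Big].
\end{equation}

\item[(G2)] (Borell's inequality~\cite{borell}.) Let $\mathcal K$ be the closed
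unit ball of $\|\cdot\|_X$. If $A$ is closed and $\PP(X\in A)\ge1/2$, then
$\PP(X\notin A+r\mathcal K)\le e^{-r^2/2}$ for all $r\ge0$.

\item[(G3)] Consider a centered Gaussian process on $\R$ that vanishes at $0$ and
has independent coordinates. We say that it has \textit{symbol} $\omega$ if the
increment of each coordinate over $[s,t]$ has variance
$\frac1{2\pi}\int_\R|e^{ikt}-e^{iks}|^2\,\omega(k)^{-1}\ud k$. Its squared
Cameron--Martin norm is then
\[
  \frac1{2\pi}\int_\R\frac{\omega(k)}{k^2}\,|\widehat{f'}(k)|^2\,\ud k,\qquad f(0)=0 .
\]
The norm for its restriction to $[0,t]$ is the minimum of this norm over all
extensions. The symbol of fBm is $c_H|k|^{1+2H}$, with
$c_H\coloneqq1/(\Gamma(2H+1)\sin\pi H)$.

\item[(G4)] Let $\cF\ge0$ be a quadratic form that is continuous for the uniform
norm. The law of $X$, weighted by $e^{-\cF/2}$ and normalized, is centered
Gaussian with squared Cameron--Martin norm $\|\cdot\|_X^2+\cF$. To see this,
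expand $X$ in an orthonormal basis that diagonalizes $\cF$.

\item[(G5)] Let $b_1,\dots,b_n$ be independent continuous centered Gaussian
processes. Suppose that $\|\sum_jf_j\|_X^2\le\sum_j\|f_j\|_{b_j}^2$ for all
$f_1,\dots,f_n$. Then the covariance of $X$ dominates that of $\sum_jb_j$. Hence
$X$ has the law of $\sum_jb_j+X'$ for an independent continuous Gaussian process
$X'$.
\end{enumerate}

\begin{lemma}\label{L:shift}
Let $\psi$ be a centered Gaussian element of a finite-dimensional subspace of the
Cameron--Martin space of $X$. Suppose that $U,\widetilde U\ge0$ and that
$\E\,U(x+\psi)\le\widetilde U(x)+M$ for all $x$ in a measurable set $\cG$. Then
\[
  \E\,e^{-U(X)}\ge e^{-M-\E\|\psi\|_X^2/2}\ \E\big[e^{-\widetilde U(X)};\ X\in\cG\big].
\]
\end{lemma}

\begin{proof}
Average~\eqref{E:CM}, with $G=e^{-U}$, over $\psi$ independent of $X$. For fixed
$X$, apply Jensen's inequality in $\psi$. The term $\langle X,\psi\rangle$ has mean
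zero, and the claim follows.
\end{proof}

Our energies do not change when a constant is added to the path. In
Section~\ref{S:proof} the lemma is therefore applied to $\psi-\psi_0$.

Now let $H>1/2$. By (G3), $\cH$ consists of the primitives of restrictions to
$[0,1]$ of functions in the homogeneous Sobolev space of order $H-1/2$. That is,
$\|f\|_\cH$ is the minimum of $[v]$ over all $v\in L^{1/(1-H)}(\R;\R^d)$ with $v=f'$
on $[0,1]$, where
\[
  [v]^2\coloneqq C(H)\iint_{\R^2}\frac{|v(s)-v(t)|^2}{|s-t|^{2H}}\,\ud s\,\ud t .
\]
Moreover, the map $f\mapsto f'$ is compact from $\cH$ to $L^2[0,1]$.
See~\cite{hitchhiker} for these facts about fractional Sobolev spaces.

\begin{lemma}\label{L:var}
Let $H>1/2$. The sublevel sets of $\cJ$ are compact in $C([0,1];\R^d)$. There is a
strictly increasing function $f_H$, depending only on $H$, such that the
minimizers of $\cJ$ are exactly the functions $f_H\mathbf u$ with $|\mathbf u|=1$.
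\end{lemma}

\begin{proof}
A sequence in a sublevel set is bounded in $\cH$. So it has a subsequence that
converges weakly in $\cH$, with derivatives converging in $L^2$ and almost
everywhere. This subsequence converges uniformly, and by Fatou's lemma its limit
lies in the same sublevel set. Nonzero linear functions have finite $\cJ$, so the
minimum is finite and attained.

Minimizing $\cJ$ amounts to minimizing $\frac12[v]^2+\int_0^1|v|^{-1}$ over
$v\in L^{1/(1-H)}(\R;\R^d)$. Replace $v$ by $|v|$ times a fixed unit vector. This
leaves the second term unchanged. It strictly lowers the first term unless
$v(s)\cdot v(t)=|v(s)||v(t)|$ for almost all $(s,t)$. So every minimizer has the
form $|v|\mathbf u$ with $|\mathbf u|=1$. On nonnegative scalar functions, the
functional is strictly convex and does not depend on $d$. It therefore has a
unique minimizer $v_H$, which is positive almost everywhere on $[0,1]$. Take
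$f_H(t)\coloneqq\int_0^tv_H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{edwards}
Edwards, S.F.: The statistical mechanics of polymers with excluded volume.
Proc. Phys. Soc. \textbf{85}, 613--624 (1965)

\bibitem{madras-slade}
Madras, N., Slade, G.: The Self-Avoiding Walk. Birkh\"auser, Boston (1993)

\bibitem{bolthausen}
Bolthausen, E.: On self-repellent one-dimensional random walks.
Probab. Theory Related Fields \textbf{86}, 423--441 (1990)

\bibitem{greven-hollander}
Greven, A., den Hollander, F.: A variational characterization of the speed of a
one-dimensional self-repellent random walk. Ann. Appl. Probab. \textbf{3},
1067--1099 (1993)

\bibitem{brydges-spencer}
Brydges, D., Spencer, T.: Self-avoiding walk in 5 or more dimensions.
Comm. Math. Phys. \textbf{97}, 125--148 (1985)

\bibitem{hara-slade}
Hara, T., Slade, G.: Self-avoiding walk in five or more dimensions. I. The
critical behaviour. Comm. Math. Phys. \textbf{147}, 101--136 (1992)

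\bibitem{dmps}
Duminil-Copin, H., Markar, A., Panis, R., Slade, G.: A random walk approach to
high-dimensional critical phenomena. Preprint arXiv:2605.21438 (2026)

\bibitem{grothaus}
Grothaus, M., Oliveira, M.J., da Silva, J.L., Streit, L.: Self-avoiding
fractional Brownian motion---the Edwards model. J. Stat. Phys. \textbf{145},
1513--1523 (2011)

\bibitem{ckmx}
Chen, L., Kuzgun, S., Mueller, C., Xia, P.: On the radius of self-repellent
fractional Brownian motion. J. Stat. Phys. \textbf{191}, Paper No.~19 (2024).
Theorem numbers refer to arXiv:2308.10889

\bibitem{bornales}
Bornales, J., Oliveira, M.J., Streit, L.: Self-repelling fractional Brownian
motion---a generalized Edwards model for chain polymers. In: Quantum
Bio-Informatics V, pp.~389--401. World Scientific, Hackensack (2013)

\bibitem{bock}
Bock, W., Bornales, J.B., Cabahug, C.O., Eleut\'erio, S., Streit, L.: Scaling
properties of weakly self-avoiding fractional Brownian motion in one dimension.
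J. Stat. Phys. \textbf{161}, 1155--1162 (2015)

\bibitem{mueller-neuman}
Mueller, C., Neuman, E.: The radius of a self-repelling star polymer.
Preprint arXiv:2306.01537 (2023)

\bibitem{fss}
Fr\"ohlich, J., Simon, B., Spencer, T.: Infrared bounds, phase transitions and
continuous symmetry breaking. Comm. Math. Phys. \textbf{50}, 79--95 (1976)

\bibitem{fils}
Fr\"ohlich, J., Israel, R., Lieb, E.H., Simon, B.: Phase transitions and
reflection positivity. I. General theory and long range lattice models.
Comm. Math. Phys. \textbf{62}, 1--34 (1978)

\bibitem{gll}
Giuliani, A., Lebowitz, J.L., Lieb, E.H.: Ising models with long-range
antiferromagnetic and short-range ferromagnetic interactions.
Phys. Rev. B \textbf{74}, 064420 (2006)

\bibitem{grs}
Guerra, F., Rosen, L., Simon, B.: Boundary conditions for the $P(\phi)_2$
Euclidean field theory. Ann. Inst. H. Poincar\'e Sect. A \textbf{25}, 231--334
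(1976)

\bibitem{aco}
Alberti, G., Choksi, R., Otto, F.: Uniform energy distribution for an
isoperimetric problem with long-range interactions. J. Amer. Math. Soc.
\textbf{22}, 569--605 (2009)

\bibitem{armstrong-serfaty}
Armstrong, S., Serfaty, S.: Local laws and rigidity for Coulomb gases at any
temperature. Ann. Probab. \textbf{49}, 46--121 (2021)

\bibitem{hw}
Hammersley, J.M., Welsh, D.J.A.: Further results on the rate of convergence to
the connective constant of the hypercubical lattice. Quart. J. Math. Oxford
Ser. (2) \textbf{13}, 108--110 (1962)

\bibitem{stein}
Stein, E.M.: Singular Integrals and Differentiability Properties of Functions.
Princeton University Press, Princeton (1970)

\bibitem{bogachev}
Bogachev, V.I.: Gaussian Measures. Amer. Math. Soc., Providence (1998)

\bibitem{borell}
Borell, C.: The Brunn--Minkowski inequality in Gauss space. Invent. Math.
\textbf{30}, 207--216 (1975)

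\bibitem{hitchhiker}
Di Nezza, E., Palatucci, G., Valdinoci, E.: Hitchhiker's guide to the fractional
Sobolev spaces. Bull. Sci. Math. \textbf{136}, 521--573 (2012)

\end{thebibliography}
\end{document}
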